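\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\Delta t}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A normal-free diffuse interface method]{A Normal-Free Diffuse Interface Method for the Surface Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
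We prove convergence of a fully discrete diffuse interface method for the incompressible Navier--Stokes equations on a smooth closed surface in $\R^3$. The surface enters only through a scalar weight concentrated in a layer of width $\eps$, and no normal, projection or curvature is computed. The weighted continuity equation enforces tangentiality, with the normal derivative of the pressure as Lagrange multiplier. We use linear elements on an unfitted mesh of size $h\ls\eps$ and allow a rough error of relative size $\delta$ in the weight. On a stationary surface the $L^\infty(L^2)$ velocity error is $O(\eps^2+\delta+\dt)$, with no coupling of $\dt$ to $h$ or $\eps$. For $\delta\ls\eps^2$ and $\dt\sim\eps^2$, the velocity gradient and the pressure converge with order $\eps$. On a surface with prescribed motion we obtain order $\eps$ in the energy norm. To our knowledge, these are the first convergence theorems for a diffuse interface discretization of a vector-valued surface equation.
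\end{abstract}
\maketitle

\section{Introduction}
Lipid bilayers and soap films behave as two-dimensional viscous fluids confined to a curved surface \cite{Scriven,JOR}. On a closed stationary surface $\Ga\subset\R^3$ with unit normal $n$ and tangential projection $P$, the \emph{surface Navier--Stokes} problem for a velocity $u$ and a pressure $p$ reads
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+P(\nabla_\Ga u)u-P\dv_\Ga E(u)+\nabla_\Ga p=PF,\\
\dv_\Ga u=0,\qquad u\cdot n=0,
\end{cases}
\end{equation}
for $t\in[0,T]$, with $u(0)=u_0$. Here $E(u)$ is the surface strain rate and $F$ is a force. The density and viscosity have been scaled to $1$ and $1/2$.

In many applications the surface is available only as a phase field $\phi$ with a transition layer of width $\eps$. The \emph{diffuse interface method} of R\"atz and Voigt \cite{RV} then replaces surface integrals by bulk integrals weighted with a function of $\phi$. For scalar equations there is a convergence theory, both for the sharp interface limit \cite{ES} and for finite element discretizations \cite{DS,BDS}.

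Vector fields are harder, because the constraint $u\cdot n=0$ makes a discretization sensitive to errors in the normal. Fitted and trace finite element methods commonly impose it by a penalty term \cite{HLL,OQRY,OY,ORS}, whose analysis uses the exact normal or an improved approximation of it. An alternative is a separate Lagrange multiplier, tested against the normal of a triangulated surface \cite{Fries,EM}. Nestler and Voigt \cite{NV} carried the penalty approach over to diffuse interfaces and justified it by formal asymptotics. In their experiments for a vector Helmholtz equation, normals computed as $\nabla\phi_h/|\nabla\phi_h|$ gave \emph{no convergence} for $h\sim\eps$, and second order required $h^2\sim\eps^5$. The recent phase field model of viscous surfaces in \cite{KA} also uses such normals and also rests on matched asymptotics. It has thus remained open whether a diffuse interface method for tangential flow can be proved to converge, and whether second order can be reached with $h\sim\eps$ from values of the phase field alone.

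\subsection{Main results}
We answer both questions affirmatively, with a method that never differentiates the phase field. We discretize the three-dimensional Navier--Stokes equations whose density is the diffuse surface measure $\rho$, subject to $\dv(\rho u)=0$. Since $\nabla\log\rho$ is normal and of size $1/\eps$, this one constraint contains both constraints in \eqref{NS}.

Let the computed weight differ from $\rho$ by at most $C\delta/\eps$, with no smoothness assumed, and put $\tau=\eps^2+\delta$. For $h\ls\eps$, Theorem~\ref{thm:vel} bounds the weighted $L^\infty(L^2)$ velocity error by $C(\tau+\dt)$. If $h\sim\eps$ and $\delta\ls\eps^2$, Corollary~\ref{cor} gives
\[
\max_k\|u_h^k-u(t_k)\|_{L^2(\Ga)}\ls h^2+\dt,\qquad
\Big(\dt\sum_k\|u_h^k-u(t_k)\|^2_{H^1(\Ga)}\Big)^{1/2}\ls h+\dt .
\]
These are the best orders that linear elements allow. They are reached with $O(\eps^{-2})$ unknowns, against $O(\eps^{-13/2})$ for a layer resolved with $h^2\sim\eps^5$. Remark~\ref{rem:weights} obtains $\delta\ls\eps^2$ from nodal values of $\phi$ and also treats quadrature. Theorem~\ref{thm:stokes} covers the Stokes problem and Theorem~\ref{thm:pres} the pressure. Theorem~\ref{thm:mov} covers evolving surfaces, where the normal velocity is not needed either.

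The central estimate is Lemma~\ref{lem:key}. It shows that the discrete continuity equation and the strain energy together control the normal velocity and the full gradient. For fitted elements with a separate multiplier, an estimate of this type is due to Elliott and Mavrakis \cite{EM}, whose Ritz--Stokes splitting of the error we also use. The weighted system is related to the thin-film limit with slip studied by Miura \cite{Miura}. The stabilization is that of \cite{BP}, in the bulk form used for surfaces in \cite{BHLMZ,OQRY}.

On evolving surfaces we assume exact weights and do not prove the second order $L^2$ bound. Our results concern the strain-based viscous operator, not the Bochner Laplacian of the test problem in \cite{NV}. We report no computations.

\subsection{Outline}
Section~\ref{s2} fixes notation. Section~\ref{s3} introduces the weighted system and its Korn inequalities, and Section~\ref{s4} the mesh and the admissible weights. The scheme and its Ritz--Stokes projection are given in Section~\ref{s5}. Stability is proved in Section~\ref{s6} and the error bounds in Section~\ref{s7}.

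\section{Notation and Differential Geometry}\label{s2}
\subsection{The closed smooth surface}
Let $\Ga$ be closed, connected and of class $C^\infty$, with signed distance function $d$, and let $\N_r=\{|d|<r\}$. Fix $r_0$ such that $d$ and the closest point map $\pi$ are smooth on $\overline{\N_{r_0}}$ and $r_0|\nabla^2d|\le1/2$ there. We call functions in $C^\infty(\overline{\N_{r_0}})$ \emph{smooth in the bulk}. Set $n=\nabla d$, $H=\nabla^2d$ and $P=I-n\otimes n$.

For $g$ defined on $\Ga$ we write $g^e=g\circ\pi$. For $g$ defined in the bulk we write $g_s(y)=g(y+sn(y))$, $y\in\Ga$. In the coordinates $(y,s)$ we have $dx=(1+s\kappa+s^2K)\,d\sigma\,ds$, where $\kappa=\operatorname{tr}H$ and $K$ is the Gauss curvature. The norm of $H^j(\Ga)$ is $\|\cdot\|_j$.

\subsection{Scalar functions and vector fields}
We write $(\nabla v)_{ij}=\partial_jv_i$, $Dv=\frac12(\nabla v+\nabla v^t)$, $E(v)=P(Dv)P$ and $v_n=v\cdot n$. Derivatives along the level sets of $d$ are $\nabla_Pg=P\nabla g$ and $\nabla_Pv=(\nabla v)P$. On $\Ga$ they are denoted by $\nabla_\Ga$. Divergences of matrices are taken by rows. We recall that
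\begin{gather}
H=(I+dH^e)^{-1}H^e,\quad \nabla g^e=(I+dH^e)^{-1}(\nabla_\Ga g)^e,\quad \nabla_\Ga g_s=(I+sH)(\nabla_Pg)_s,\label{geo}\\
P(\nabla v)P=P\nabla_P(Pv)+v_nH.\label{split}
\end{gather}
A tangential field $w$ on a closed surface satisfies $2\int|E(w)|^2=\int(|P\nabla_Pw|^2+(\operatorname{tr}E(w))^2-K|w|^2)$, and $(\nabla_Pw)^tn=-Hw$. Hence, uniformly on the level sets $\Ga_s=\{d=s\}$,
\begin{equation}\label{skorn}
\|\nabla_Pw\|_{L^2(\Ga_s)}\le C\big(\|E(w)\|_{L^2(\Ga_s)}+\|w\|_{L^2(\Ga_s)}\big).
\end{equation}
For tangential $g$, the \emph{surface Stokes} problem
\begin{equation}\label{stokes}
-P\dv_\Ga E(z)+z+\nabla_\Ga r=g,\qquad \dv_\Ga z=0,\qquad z\cdot n=0,\qquad \textstyle\int_\Ga r=0
\end{equation}
has a unique solution, which is smooth if $g$ is, and
\begin{equation}\label{reg}
\|z\|_2+\|r\|_1\le C\|g\|_0,\qquad \|r\|_2\le C\|g\|_1 .
\end{equation}
The first bound is \cite[Lemma 2.1]{ORZ}. The second follows from the equation $\Delta_\Ga r=\dv_\Ga(g+Kz)$ derived in its proof.

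\subsection{Weighted function spaces}
\begin{assumption}[Profile]\label{A1}
The function $\psi\ge0$ is bounded, even, non-increasing on $[0,\infty)$ and supported in $[-1,1]$, with $\int\psi=1$ and $\psi(1/2)>0$. The exact weight is $\rho=\eps^{-1}\psi(d/\eps)$.
\end{assumption}
Throughout, $\eps$ is small. The constants hidden in $\ls$ and $O(\cdot)$ depend only on $\Ga$, $\psi$, $T$, the smooth data and solutions, and the constants in our assumptions.

For a weight $\omega\ge0$ we write $(f,g)_\omega=\int\omega f\cdot g$, with norm $\|\cdot\|_\omega$, and $\|g\|_{1,\omega}^2=\|g\|^2_\omega+\|\nabla g\|^2_\omega$. If $w\cdot n=0$, then $\dv w=\operatorname{tr}\nabla_Pw$ contains only tangential derivatives. Integration by parts on each level set therefore gives, for such $w$ and for symmetric $S$ with $Sn=0$,
\begin{equation}\label{ibp}
(w,\nabla g)_\rho=-(\dv w,g)_\rho,\qquad (S,Dv)_\rho=-(\dv S,v)_\rho .
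\end{equation}
Define $\bar g=\int\eps^{-1}\psi(s/\eps)g_s\,ds$ and $m(g)=\sup_{|s|<\eps}\|g_s\|_0$.

\begin{lemma}[Averaging]\label{lem:av}
For $g\in H^1(\N_\eps)$ we have
\begin{gather}
\|\bar g\|_0\ls\|g\|_\rho,\quad \|\nabla_\Ga\bar g\|_0\ls\|\nabla_Pg\|_\rho,\quad \|g-\bar g^e\|_\rho+\|g-\bar g\|_0\ls\eps\|\partial_ng\|_\rho,\label{av}\\
\min_{c\in\R}\|g-c\|_\rho\ls\|\nabla g\|_\rho,\qquad m(g)\ls\|g\|_\rho+\eps^{1/2}\|\partial_ng\|_{L^2(\N_\eps)},\label{poinc}\\
\textstyle\int\rho g^4\ls m(g)^2\big(\|g\|^2_\rho+\|\nabla_Pg\|_\rho^2\big).\label{lady}
\end{gather}
The last bound also holds with $\rho$ replaced by $\eps^{-1}1_{\N_\eps}$. If $\mathcal R$ is smooth in the bulk and vanishes on $\Ga$, then
\begin{equation}\label{moment}
|(\mathcal R,g)_\rho|\ls\eps^2\|g\|_{1,\rho}.
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds follow from Jensen's inequality and \eqref{geo}. Next,
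\[
\|g_s-g_0\|_0^2\le|s|\int_{|t|<|s|}\|(\partial_ng)_t\|_0^2\,dt .
\]
Multiplying by $\psi(s/\eps)\le\psi(t/\eps)$ and integrating in $s$ gives $\|g-g_0^e\|_\rho\ls\eps\|\partial_ng\|_\rho$, and hence the rest of \eqref{av}. Without the multiplication, the same inequality gives the bound for $m(g)$. The Poincar\'e inequality follows from \eqref{av} and the one on $\Ga$. For \eqref{lady}, integrate Ladyzhenskaya's inequality $\|g_s\|^4_{L^4(\Ga)}\ls\|g_s\|_0^2\|g_s\|_1^2$ in $s$.

Finally, $\mathcal R_s=s\,\partial_n\mathcal R+O(s^2)$. Replacing $g$ by $\bar g^e$ in \eqref{moment} costs $O(\eps^2\|\partial_ng\|_\rho)$. The term linear in $s$ then integrates to zero, because $\psi$ is even.
\end{proof}

\section{Diffuse interface formulation}\label{s3}
\subsection{The weighted system}
The model behind our scheme is
\[
\rho\big(\partial_tU+(\nabla U)U+\nabla Q\big)-\dv(\rho DU)=\rho F,\qquad \dv(\rho U)=0 .
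\]
We will not need its solutions. It suffices that suitable extensions of $u$ and $p$ satisfy it approximately. Pressures are extended in the form $p^e+d\lambda^e$. On $\Ga$ the gradient of this function is $\nabla_\Ga p+\lambda n$, so the bulk pressure carries the normal force $\lambda$.

\subsection{Extension of vector fields}
For velocities we use the Kirchhoff--Love ansatz of shell theory,
\[
\E z=z^e-d\gamma^e,\qquad \gamma=(\nabla_\Ga z)^tn=\nabla_\Ga z_n-Hz .
\]
For tangential $z$ this is $\E z=(I+dH^e)z^e$.

\begin{lemma}[Extension]\label{lem:ext}
Let $z$ be smooth, or tangential and in $H^2(\Ga)^3$, and let $Z=\E z$. Then $Z_n=z_n^e$ and $(DZ)n=0$. On $\Ga$ we have $\dv Z=\dv_\Ga z$ and $\dv DZ=\dv_\Ga E(z)$. If $z$ is tangential, then
\begin{equation}\label{ext1}
\|\dv DZ-(\dv_\Ga E(z))^e\|_\rho+\|Z-z^e\|_\rho\ls\eps\|z\|_2,\qquad n\cdot\dv_\Ga E(z)=-E(z):H .
\end{equation}
If in addition $\dv_\Ga z=0$, then
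\begin{equation}\label{ext2}
|(Z,\nabla g)_\rho|\ls\eps^2\|z\|_0\|\nabla g\|_\rho\qquad\text{for all }g\in H^1(\N_\eps).
\end{equation}
\end{lemma}
\begin{proof}
As $\gamma$ is tangential, $Z_n=z_n^e$. Clearly $(\nabla Z)n=-\gamma^e$, while \eqref{geo} gives
\[
(\nabla Z)^tn=\nabla z_n^e-HZ=(I+dH^e)^{-1}\big(\gamma^e+dH^e\gamma^e\big)=\gamma^e .
\]
Thus $(DZ)n=0$. It follows that $DZ=E(Z)$ and that $\dv DZ$ contains only tangential derivatives of $E(Z)$, which proves the identities on $\Ga$. For tangential $z$, the field $\dv DZ$ is a combination of $(\nabla_\Ga^jz)^e$, $j\le2$, with coefficients smooth in the bulk. This gives the estimate in \eqref{ext1}. The identity there follows by differentiating $E(z)n=0$. By \eqref{geo}, for any tangential $z\in L^2(\Ga)^3$,
\begin{equation}\label{push}
(Z,\nabla g)_\rho=\int\eps^{-1}\psi(s/\eps)\int_\Ga(1+s\kappa+s^2K)\,z\cdot\nabla_\Ga g_s\,d\sigma\,ds .
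\end{equation}
If $\dv_\Ga z=0$, the term with $1$ vanishes. Since $\psi$ is even, we may replace $g_s$ by $g_s-\bar g$ in the term with $s\kappa$. After integration by parts its integrand is $-s(z\cdot\nabla_\Ga\kappa)(g_s-\bar g)$. Now \eqref{av} gives \eqref{ext2}.
\end{proof}

\subsection{Korn inequalities in the layer}
Korn's constant in a thin layer blows up as $\eps\to0$ because of bending modes. The next lemma shows that these modes can be detected through $v_n$. It is a weighted, additive form of Harutyunyan's Korn interpolation inequality \cite{Har}, and we give a direct proof.

\begin{lemma}[Korn inequalities]\label{lem:korn}
Let $v\in H^1(\N_\eps)^3$. For every $\eta>0$ there is $C_\eta$ such that, for $\eps$ small in terms of $\eta$,
\begin{align}
\|\nabla_P(Pv)\|_\rho&\ls\|Dv\|_\rho+\|v\|_\rho,\label{korn1}\\
\eps\|\nabla v\|_\rho&\le\eta\|v_n\|_\rho+C_\eta\eps\big(\|Dv\|_\rho+\|v\|_\rho\big).\label{korn2}
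\end{align}
\end{lemma}
\begin{proof}
By \eqref{split}, $E(Pv)=E(v)-v_nH$. Applying \eqref{skorn} on each level set gives \eqref{korn1}.

For \eqref{korn2}, fix $M\ge2$ and $r\in[\eps/2,\eps]$, with $M^2\eps$ small. For $y\in\Ga$ put $\nu=n(y)$ and $B=\N_r\cap\{|x-y|<Mr\}$. Along a segment in the ball $\{|x-y|<Mr\}$, parametrized by $[0,1]$, the second derivative of $d$ is $O(M^2r^2)$. This has two consequences. First, $B$ is star-shaped with respect to the ball of radius $r/2$ about $y$. Second, $B$ contains the cylinder with centre $y$, axis $\nu$, radius $Mr/2$ and height $r$, and $|B|$ is at most $12$ times the volume of this cylinder.

On domains that are star-shaped with respect to a ball, the Korn and Poincar\'e constants depend only on the ratio of the diameter to the radius of the ball, after scaling \cite{KO}. Hence there is $\mu(x)=\alpha+A(x-y)$, with $A$ skew-symmetric, such that
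\[
r^{-1}\|v-\mu\|_B+\|\nabla v-A\|_B\le C_M\|Dv\|_B ,
\]
where $\|\cdot\|_B$ is the $L^2(B)$ norm. The affine function $\mu\cdot\nu$ has gradient $-A\nu\perp\nu$. Integrating its square over the cylinder, and using $|n-\nu|\le CMr$, we get
\[
Mr\,|A\nu|\,|B|^{1/2}\le C\|\mu\cdot\nu\|_B\le C\|v_n\|_B+CMr\|v\|_B+C_Mr\|Dv\|_B ,
\]
with $C$ independent of $M$. Therefore
\[
\|\partial_nv\|_B\le\frac{C}{Mr}\|v_n\|_B+C_M\big(\|Dv\|_B+\|v\|_B\big)+CMr\|\nabla v\|_B .
\]
Let $y$ run through a maximal $Mr/4$-separated subset of $\Ga$. The sets $B$ cover $\N_r$ with overlap bounded independently of $M$, so the same estimate holds on $\N_r$. The profile $\psi$ is comparable to $\min\{\psi,\psi(1/2)\}$, whose nonempty superlevel sets are centred intervals of half-length between $1/2$ and $1$. Squaring and integrating over the levels gives the estimate in the norm $\|\cdot\|_\rho$, with $\eps$ in place of $r$.

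Finally, $|\nabla v|\ls|\partial_nv|+|Dv|+|P(\nabla v)P|$, and the last term is controlled by \eqref{split} and \eqref{korn1}. We take $M$ large in terms of $\eta$ and absorb the term $CM\eps\|\nabla v\|_\rho$.
\end{proof}

\section{Preliminaries}\label{s4}
\subsection{Space discretization}
Consider a shape-regular conforming tetrahedral background mesh of a domain containing $\N_{r_0}$. Its elements have diameters $h_T\le h$. We compute on a set $\Th$ of \emph{active} elements with union $\Omega_h$.

\begin{assumption}[Mesh and weight]\label{A2}
There is a constant $C_0$ with the following properties.
\begin{enumerate}
\item[(i)] $h\le C_0\eps$. Every element that meets $\N_\eps$ is active. Every active element is linked to such an element by a chain of at most $C_0$ successively touching active elements.
\item[(ii)] The parameter $\tau$ satisfies $\eps^2\le\tau\le\tau_0$, where $\tau_0$ is sufficiently small.
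\item[(iii)] The computed weight $\omega\ge0$ is measurable on $\Omega_h$, and $|\omega-\rho|\le C_0\tau/\eps$.
\end{enumerate}
\end{assumption}

\begin{remark}[Admissible weights]\label{rem:weights}
Let $\phi=\Phi(d/\eps)$ and $\psi=\Psi\circ\Phi$ with $\Psi\ge0$ Lipschitz. An example is $\Phi=\frac12(1-\tanh)$ with a truncated double well $\Psi(\phi)=c(\phi^2(1-\phi)^2-c')_+$.

(a) If $\|\phi_h-\phi\|_{L^\infty}\le\delta$, then $\omega=\Psi(\phi_h)/\eps$ is admissible with $\tau=\eps^2+\delta$. In the example, for $h_T\sim\eps$ and small $\delta$, one may activate the elements on which $\omega\not\equiv0$ together with their neighbours.

(b) Suppose that $\phi$ is known at the vertices and edge midpoints of a mesh with $h\sim\eps$. Piecewise quadratic interpolation of $\Phi^{-1}(\phi)=d/\eps$, followed by $\Phi$, gives $\delta\ls h^3/\eps\ls\eps^2$. Linear interpolation of $\phi$ itself on a mesh of size $h_\phi$ gives $\delta\ls(h_\phi/\eps)^2$, which is small only if $h_\phi\ll\eps$.

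(c) In the scheme \eqref{D} below, the weight is only integrated against quadratic polynomials $g$. Suppose that a quadrature for $\int_T\rho g$ has error at most $\delta\eps^{-1}\|g\|_{L^1(T)}$. This error equals $\int_T\varpi g$ for a quadratic $\varpi$ with $|\varpi|\ls\delta/\eps$. After adding a constant $C\delta/\eps$ to the weight, the scheme with quadrature is therefore an instance of \eqref{D} with $\tau=\eps^2+\delta$. At fixed $h/\eps$ the rule must be refined to make $\delta$ small, but this adds no unknowns.
\end{remark}

Let $S_h$ be the space of continuous piecewise linear functions on $\Omega_h$, and let $V_h=S_h^3$. We write $(f,g)_*=\eps^{-1}\int_{\Omega_h}f\cdot g$, with norms $\|\cdot\|_*$ and $\|\cdot\|_{1,*}$. Then
\begin{equation}\label{pert}
\|g\|_\rho+\|g\|_\omega\ls\|g\|_*,\qquad |(f,g)_\omega-(f,g)_\rho|\le C_0\tau\|f\|_*\|g\|_* .
\end{equation}

\begin{lemma}[Estimates on the band]\label{lem:band}
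For $v\in S_h$ we have
\[
m(v)+\|v\|_*\ls\|v\|_\omega+\eps\|\nabla v\|_*,\qquad \eps^{-1}\|v\|^4_{L^4(\Omega_h)}\ls\|v\|_{1,*}^2\big(\|v\|_\omega+\eps\|\nabla v\|_*\big)^2 .
\]
\end{lemma}
\begin{proof}
Link $T\in\Th$ by a chain to an element containing a point $x\in\N_\eps$. The layer $\N_\eps$ contains a cone $\mathcal C$ with apex $x$, height comparable to $h_T$ and volume comparable to $h_T^3$, which lies in the patch of that element. Let $\Sigma_T$ be the union of the chain and the elements meeting $\mathcal C$. All of them are active and of comparable size, and the sets $\Sigma_T$ have bounded overlap. The oscillation of $v$ on $T\cup\mathcal C$ is $\ls h_T^{-1/2}\|\nabla v\|_{L^2(\Sigma_T)}$. Hence, for $j=2,4$,
\[
\|v\|_{L^j(T)}\ls\|v\|_{L^j(\mathcal C)}+h_T^{3/j-1/2}\|\nabla v\|_{L^2(\Sigma_T)} .
\]
Summing over $T$ and using \eqref{poinc} and \eqref{lady} gives both claims with $\|v\|_\rho$ in place of $\|v\|_\omega$. Since $\|v\|_\rho\le\|v\|_\omega+(C_0\tau)^{1/2}\|v\|_*$, we conclude by absorption.
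\end{proof}

\subsection{Interpolation}
Let $I_h$ be the Scott--Zhang interpolant \cite{SZ} on the background mesh. The patches $\Delta_T$ of the active elements lie in $\N_{C\eps}$. Since $I_h$ reproduces affine functions,
\begin{equation}\label{sz}
h_T^{-1}\|g-I_hg\|_{L^2(T)}+\|\nabla(g-I_hg)\|_{L^2(T)}\ls\min_{c\in\R^3}\|\nabla g-c\|_{L^2(\Delta_T)} .
\end{equation}
For $g$ smooth in the bulk, $|g-I_hg|+\eps|\nabla(g-I_hg)|\ls\eps^2$ on $\Omega_h$. For tangential $z$ and $Z=\E z$,
\begin{equation}\label{intZ}
\|Z-I_hZ\|_*+\eps\|\nabla(Z-I_hZ)\|_*\ls\eps^j\|z\|_j,\qquad j=1,2 .
\end{equation}

\begin{lemma}[Discrete potentials]\label{lem:pot}
Let $r\in H^2(\Ga)$, $\mu\in H^1(\Ga)$ and $\chi=I_h(r^e+d\mu^e)$. Then
\[
\|\nabla\chi-(\nabla_\Ga r+\mu n)^e\|_*\ls\eps\big(\|r\|_2+\|\mu\|_1\big),\qquad \|\nabla\chi\|_*\ls\|r\|_1+\|\mu\|_0+\eps\|\mu\|_1 .
\]
If $r=0$, then also $\|\chi\|_*\ls\eps(\|\mu\|_0+\eps\|\mu\|_1)$.
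\end{lemma}
\begin{proof}
By \eqref{geo}, $\nabla(r^e+d\mu^e)=g_1+g_2$, where $g_1=(\nabla_\Ga r+\mu n)^e$ and $|g_2|\ls\eps(|\nabla_\Ga r|+|\nabla_\Ga\mu|)^e$ on $\N_{C\eps}$. For the first bound, use \eqref{sz} with $c$ the mean of $g_1$ on $\Delta_T$. For the other two, use $c=0$.
\end{proof}

\section{The fully discrete scheme}\label{s5}
\subsection{The discrete forms}
We define
\begin{gather*}
a(u,v)=(Du,Dv)_\omega+\tau(\nabla u,\nabla v)_*,\qquad b(v,q)=(v,\nabla q)_\omega,\qquad s(q,\chi)=\tau(\nabla q,\nabla\chi)_*,\\
c(w;u,v)=\tfrac23\big[((Du)w,v)_\omega-((Dv)w,u)_\omega\big].
\end{gather*}
Like the EMAC form \cite{EMAC}, the inertia term $c$ contains only strain rates, at the price of a modified pressure. This matters when $\tau\gg\eps^2$, because the full gradient is then not uniformly controlled. On $V_h$ we use the energy norm
\[
\tn v^2=\|v\|_\omega^2+a(v,v)+\tau^{-1}\beta(v)^2,\qquad \beta(v)=\sup_{\chi\in S_h\setminus\R}\frac{b(v,\chi)}{\|\nabla\chi\|_*} .
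\]
By Lemma~\ref{lem:band} and \eqref{pert},
\begin{equation}\label{basic}
m(v)+\|v\|_*+\|Dv\|_\rho+\tau^{1/2}\|\nabla v\|_*\ls\tn v\ls\tau^{-1/2}\|v\|_{1,*}.
\end{equation}

\subsection{Properties of the discrete forms}
Write $\|v\|_{4,\omega}^4=\int\omega|v|^4$.

\begin{lemma}[Hidden tangentiality]\label{lem:key}
For all $v\in V_h$,
\begin{equation}\label{key}
\|v_n\|_\rho+\eps\|\nabla v\|_\rho\ls\tau^{1/2}\tn v,\qquad \|\nabla_P(Pv)\|_\rho+\|v\|_{4,\omega}\ls\tn v .
\end{equation}
Consequently $|c(w;u,v)|\ls\|w\|_{4,\omega}\tn u\,\tn v$ for $u,v\in V_h$.
\end{lemma}
\begin{proof}
Put $X=\eps\|v\|_{1,\rho}$, $\mu=\overline{v_n}$ and $\chi=I_h(d\mu^e)$. By \eqref{av}, $\|\mu\|_0\ls\|v_n\|_\rho$ and $\eps\|\mu\|_1+\|v_n-\mu^e\|_\rho\ls X$. Lemma~\ref{lem:pot} then gives
\[
\|v_n-\partial_n\chi\|_\rho\ls X,\qquad \|\nabla\chi\|_*+\eps^{-1}\|\chi\|_*\ls\|v_n\|_\rho+X .
\]
Applying \eqref{ibp} to $Pv$, we find
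\[
\|v_n\|_\rho^2=(v_n,v_n-\partial_n\chi)_\rho+(v,\nabla\chi)_\rho+(\dv(Pv),\chi)_\rho .
\]
By \eqref{pert} and \eqref{basic}, the middle term is $\ls\tau^{1/2}\tn v\,\|\nabla\chi\|_*$. The right-hand side is therefore $\ls(X+\tau^{1/2}\tn v)(\|v_n\|_\rho+X)$, and so $\|v_n\|_\rho\ls X+\tau^{1/2}\tn v$. On the other hand, \eqref{korn2} gives $X\le\eta\|v_n\|_\rho+C_\eta\eps\tn v$. Choosing $\eta$ small proves the first estimate.

The bound for $\nabla_P(Pv)$ is \eqref{korn1}. With \eqref{lady} and \eqref{basic} it gives $\int\rho|Pv|^4\ls\tn v^4$. For the normal part, \eqref{poinc}, \eqref{basic} and the first estimate yield
\[
m(v_n)\ls(\tau^{1/2}+\eps\tau^{-1/2})\tn v,\qquad \|v\|_{1,\rho}\ls\min\{\tau^{-1/2},\eps^{-1}\tau^{1/2}\}\tn v .
\]
The product of the two factors is at most $2$, so \eqref{lady} gives $\int\rho v_n^4\ls\tn v^4$. Finally, $\int|\omega-\rho||v|^4\ls\tau\eps^{-1}\|v\|^4_{L^4(\Omega_h)}\ls\tn v^4$ by Lemma~\ref{lem:band}.
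\end{proof}

\subsection{Ritz--Stokes projection}
The form
\[
\A(u,q;v,\chi)=a(u,v)+(u,v)_\omega+b(v,q)-b(u,\chi)+s(q,\chi)
\]
is positive definite on $V_h\times(S_h/\R)$. Thus every linear functional $\ell$ on $V_h$ determines a unique pair $(R,\Pi)$ in this space with
\begin{equation}\label{ritz}
\A(R,\Pi;v,\chi)=\ell(v)\qquad\text{for all }(v,\chi)\in V_h\times S_h .
\end{equation}
For $\ell(v)=(I_hG,v)_\omega$ this is our method for the Stokes problem with force $G$.

\begin{theorem}[Stokes error bounds]\label{thm:stokes}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $G$ be smooth in the bulk, and let $(u,q)$ solve \eqref{stokes} with $g=PG$. Set
\[
U=\E u,\qquad Q=q^e+d\lambda^e,\qquad \lambda=G\cdot n-E(u):H .
\]
If $|\ell(v)-(G,v)_\rho|\ls\tau\|v\|_{1,*}$ on $V_h$, then the errors $e=R-U$ and $e_q=\Pi-Q$ satisfy
\begin{gather*}
\|e\|_\omega+\|e\|_\rho+\|e\|_0\ls\tau,\qquad \tn{R-I_hU}\ls\tau^{1/2},\\
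\|\nabla e\|_*+\|\nabla e_q\|_*\ls1,\qquad |b(v,e_q)|\ls\tau^{1/2}\|v\|_{1,*}\quad\text{for all }v\in V_h .
\end{gather*}
\end{theorem}
\begin{proof}
\emph{Consistency.} By Lemma~\ref{lem:ext} and the choice of $\lambda$, the residual $\mathcal R=G+\dv DU-U-\nabla Q$ vanishes on $\Ga$. We replace $\omega$ by $\rho$ using \eqref{pert}, drop the stabilization terms, and apply \eqref{ibp} with $S=DU$. This gives
\[
\A(e,e_q;v,\chi)=(\mathcal R,v)_\rho+(U,\nabla\chi)_\rho+O\big(\tau(\|v\|_{1,*}+\|\nabla\chi\|_*)\big).
\]
Hence, by \eqref{moment} and \eqref{ext2},
\begin{equation}\label{cons}
|\A(e,e_q;v,\chi)|\ls\tau\big(\|v\|_{1,*}+\|\nabla\chi\|_*\big)\qquad\text{for all }(v,\chi)\in V_h\times S_h .
\end{equation}

\emph{Energy estimate.} Let $\xi=R-I_hU$, $\zeta=\Pi-I_hQ$ and $Y^2=\A(\xi,\zeta;\xi,\zeta)$. By \eqref{cons}, interpolation and Lemma~\ref{lem:band},
\[
Y^2\ls\tau\big(\|\xi\|_{1,*}+\|\nabla\zeta\|_*\big)+\eps\big(\|\xi\|_\omega+\|D\xi\|_\omega\big)\ls\tau^{1/2}Y .
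\]
So $Y\ls\tau^{1/2}$, and in particular $\|\nabla e\|_*+\|\nabla e_q\|_*\ls1$. Taking $v=0$ in \eqref{cons} shows that $\beta(\xi)\ls\tau$, whence $\tn\xi\ls\tau^{1/2}$. Taking $\chi=0$ gives the bound for $b(v,e_q)$. Now \eqref{basic} and Lemma~\ref{lem:key} yield
\begin{equation}\label{ebounds}
\|e\|_*+\|De\|_\rho+\|\nabla_P(Pe)\|_\rho\ls\tau^{1/2},\qquad \|e_n\|_\rho+\eps\|\nabla e\|_\rho\ls\tau .
\end{equation}
By \eqref{av}, the tangential field $w=\overline{Pe}$ therefore satisfies
\[
\|w\|_0\ls\|e\|_\rho,\qquad \|w\|_1\ls\tau^{1/2},\qquad \|e-w^e\|_\rho\ls\tau .
\]

\emph{Duality.} Let $(z,r)$ solve \eqref{stokes} with $g=w$. Put $\mu=-E(z):H$, $Z=\E z$, $v=I_hZ$ and $\chi=I_h(r^e+d\mu^e)$. Then $-\dv_\Ga E(z)+z+\nabla_\Ga r+\mu n=w$. From \eqref{reg}, \eqref{ext1} and Lemma~\ref{lem:pot} we obtain
\[
\|-\dv DZ+Z+\nabla\chi-w^e\|_\rho\ls\eps\|w\|_1\ls\tau,\qquad \|v\|_{1,*}+\|\nabla\chi\|_*\ls\|w\|_0 .
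\]
Test the first bound with $e$, use \eqref{ibp}, and replace $Z$ by $v$ using \eqref{intZ} and \eqref{ebounds}. This gives the first line below. The second follows from \eqref{pert} and the bound $\|e\|_{1,*}+\|\nabla e_q\|_*\ls1$:
\begin{align*}
(w^e,e)_\rho&=(De,Dv)_\rho+(e,v+\nabla\chi)_\rho+O(\tau\|e\|_\rho)\\
&=\A(e,e_q;v,-\chi)-b(v,e_q)+O(\tau\|e\|_\rho).
\end{align*}
The first term is $O(\tau\|w\|_0)$ by \eqref{cons}. So is the second, by \eqref{pert}, \eqref{intZ} and \eqref{ext2}. Therefore
\[
\|e\|_\rho^2=(w^e,e)_\rho+(e-w^e,e)_\rho\ls\tau\|e\|_\rho .
\]
The bounds for $\|e\|_\omega$ and $\|e\|_0$ follow from \eqref{pert}, \eqref{av} and \eqref{ebounds}.
\end{proof}

\subsection{The variational formulation}
Let $t_k=k\dt\le T$ with $\dt\le1/4$. We write $g^k=g(t_k)$ and $d_tg^k=(g^k-g^{k-1})/\dt$. The force $F$ is any smooth bulk field, and its normal component is arbitrary.

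\smallskip\noindent\textbf{(D):} Given $u_h^0\in V_h$, find $(u_h^k,q_h^k)\in V_h\times(S_h/\R)$ for $k\ge1$ such that
\begin{equation}\label{D}\tag{D}
\begin{cases}
(d_tu_h^k,v)_\omega+a(u_h^k,v)+c(u_h^{k-1};u_h^k,v)+b(v,q_h^k)=(I_hF^k,v)_\omega,\\
b(u_h^k,\chi)=s(q_h^k,\chi)
\end{cases}
\end{equation}
for all $(v,\chi)\in V_h\times S_h$. The only geometric data in \eqref{D} are $\omega$ and $\Omega_h$.

\section{Stability analysis}\label{s6}
\begin{lemma}[Velocity stability]
Problem \eqref{D} is uniquely solvable, and
\[
\max_k\|u_h^k\|_\omega^2+\dt\sum_{k\ge1}\tn{u_h^k}^2\ls\|u_h^0\|_\omega^2+\dt\sum_{k\ge1}\|I_hF^k\|_\omega^2 .
\]
\end{lemma}
\begin{proof}
Test with $(u_h^k,q_h^k)$ and use $c(w;v,v)=0$. This shows that the linear system is positive definite, and that
\[
\tfrac12d_t\|u_h^k\|_\omega^2+a(u_h^k,u_h^k)+s(q_h^k,q_h^k)\le\|I_hF^k\|_\omega\|u_h^k\|_\omega .
\]
The second equation gives $\tau^{-1}\beta(u_h^k)^2\le s(q_h^k,q_h^k)$. Gronwall's lemma completes the proof.
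\end{proof}

\begin{lemma}[Inf-sup condition]\label{lem:infsup}
For $\chi\in H^1(\Omega_h)$,
\[
\min_{c\in\R}\|\chi-c\|_0\ls\sup_{v\in V_h\setminus\{0\}}\frac{b(v,\chi)}{\|v\|_{1,*}}+\tau^{1/2}\|\nabla\chi\|_* .
\]
\end{lemma}
\begin{proof}
We may assume $\int_\Ga\bar\chi=0$. Solve $-\Delta_\Ga\varphi=\bar\chi$, and put $z=\nabla_\Ga\varphi$ and $v=I_h\E z$. Then $\|v\|_{1,*}\ls\|z\|_1\ls\|\bar\chi\|_0$. By \eqref{pert}, \eqref{intZ} and \eqref{push},
\[
b(v,\chi)=\|\bar\chi\|_0^2+O\big((\eps+\tau)\|\bar\chi\|_0\|\nabla\chi\|_*\big).
\]
This bounds $\bar\chi$, and \eqref{av} bounds $\chi-\bar\chi$.
\end{proof}

\section{Error Analysis}\label{s7}
\subsection{Consistency and velocity a-priori estimates}
\begin{assumption}[Regularity and initial value]\label{A3}
The solution $(u,p)$ of \eqref{NS} is smooth on $\Ga\times[0,T]$. With $U=\E u$ and $W=I_hU$, the initial value satisfies
\[
\|u_h^0-W^0\|_\omega+\tau^{1/2}\tn{u_h^0-W^0}\ls\tau .
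\]
\end{assumption}
For a fluid initially at rest one takes $u_h^0=0$. In general, Theorem~\ref{thm:stokes} shows that one may take the discrete Stokes solution whose force is any smooth extension of $u_0-P\dv_\Ga E(u_0)$.

Define $N=(\nabla U)U+\frac16\nabla|U|^2+\frac23(\dv U)U$. We have $(DU)U=\frac12(\nabla U)U+\frac14\nabla|U|^2$. Combining this with \eqref{ibp} for $S=U\otimes U$, and with \eqref{pert}, gives
\[
c(U;U,v)=(N,v)_\rho+O(\tau\|v\|_{1,*}).
\]
Put $G=F-\partial_tU+U-N$. By \eqref{NS}, the velocity $u$ and the modified pressure
\[
q=p-\tfrac16|u|^2
\]
solve \eqref{stokes} with $g=PG$, up to a constant in $q$. For each $t$, let $(R,\Pi)$ solve \eqref{ritz} with
\[
\ell(v)=(I_hF-\partial_tU+U,v)_\omega-c(U;U,v).
\]
Theorem~\ref{thm:stokes} applies to $(G,\ell)$ and, by linearity, to $(\partial_tG,\partial_t\ell)$. With $e=R-U$ and $\xi=R-W$ we obtain, uniformly in time,
\begin{equation}\label{rb}
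\|e\|_\omega+\|e\|_\rho+\|\partial_te\|_\omega+\|\xi\|_\omega+\tau^{1/2}\tn\xi\ls\tau .
\end{equation}

\begin{lemma}[Error equation]\label{lem:erreq}
For $k\ge1$, the remainders $\theta^k=u_h^k-R^k$ and $\sigma^k=q_h^k-\Pi^k$ satisfy
\begin{equation}\label{erreq}
(d_t\theta^k,v)_\omega+a(\theta^k,v)+c(u_h^{k-1};\theta^k,v)+b(v,\sigma^k)=r^k(v),\qquad b(\theta^k,\chi)=s(\sigma^k,\chi)
\end{equation}
for all $(v,\chi)\in V_h\times S_h$, where
\[
|r^k(v)|\ls\big(\tau+\dt+\|\theta^{k-1}\|_\omega+\tau^{1/2}\tn{\theta^{k-1}}\big)\tn v .
\]
\end{lemma}
\begin{proof}
Subtracting \eqref{ritz} from \eqref{D} gives \eqref{erreq} with
\[
r^k(v)=(\partial_tU^k-d_tU^k-d_te^k+e^k,v)_\omega-\big[c(u_h^{k-1};R^k,v)-c(U^k;U^k,v)\big].
\]
By \eqref{rb}, the first part is $\ls(\tau+\dt)\|v\|_\omega$. With $\eta=\theta^{k-1}+\xi^{k-1}$, the bracket equals
\[
c(\eta;\xi^k,v)+c(\eta;W^k,v)+c(W^{k-1}-U^k;R^k,v)+c(U^k;e^k,v).
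\]
By Lemma~\ref{lem:key} and \eqref{rb}, the first term is $\ls\tau^{1/2}\tn\eta\,\tn v$. Since $W$ and $\nabla W$ are bounded, the second is $\ls\|\eta\|_\omega\tn v$. Both have the required size by \eqref{rb}. The third is $\ls(\eps^2+\dt)\tn v$.

In the last term we drop the index $k$. Clearly $|((Dv)U,e)_\omega|\ls\tau\tn v$. In $((De)U,v)_\omega$ we replace $\omega$ by $\rho$, at the cost $\tau\|\nabla e\|_*\|v\|_*\ls\tau\tn v$, and split $v=v_nn+Pv$. By \eqref{ebounds} and \eqref{key}, the normal part is
\[
\ls\|De\|_\rho\|v_n\|_\rho\ls\tau\tn v .
\]
For the tangential part, let $S$ be the symmetric part of $Pv\otimes U$. Then $Sn=0$, so \eqref{ibp} and \eqref{key} give
\[
|(De,S)_\rho|=|(e,\dv S)_\rho|\ls\|e\|_\rho\big(\|v\|_\rho+\|\nabla_P(Pv)\|_\rho\big)\ls\tau\tn v .\qedhere
\]
\end{proof}

\begin{theorem}[Velocity error estimates]\label{thm:vel}
Under Assumptions \ref{A1}--\ref{A3},
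\begin{gather*}
\max_k\|u_h^k-U^k\|_\omega+\Big(\dt\sum_{k\ge1}\|u_h^k-u^k\|_0^2\Big)^{1/2}\ls\tau+\dt,\\
\Big(\dt\sum_{k\ge1}\tn{u_h^k-W^k}^2\Big)^{1/2}\ls\tau^{1/2}+\dt .
\end{gather*}
\end{theorem}
\begin{proof}
Put $Y_0=\tn{\theta^0}$ and $Y_k^2=\|\theta^k\|_\omega^2+a(\theta^k,\theta^k)+s(\sigma^k,\sigma^k)$ for $k\ge1$. The second equation in \eqref{erreq} gives $\tn{\theta^k}\le Y_k$. Assumption~\ref{A3} and \eqref{rb} give $\|\theta^0\|_\omega^2+\tau Y_0^2\ls\tau^2$. Testing \eqref{erreq} with $(\theta^k,\sigma^k)$ and using Young's inequality, we get
\[
d_t\|\theta^k\|_\omega^2+\dt\|d_t\theta^k\|_\omega^2+Y_k^2\le2\|\theta^k\|_\omega^2+C\big((\tau+\dt)^2+\|\theta^{k-1}\|_\omega^2+\tau Y_{k-1}^2\big).
\]
For $C\tau_0\le1/2$, the last term is absorbed after summation. Gronwall's lemma then yields
\begin{equation}\label{theta}
\max_k\|\theta^k\|_\omega^2+\dt\sum_{k\ge1}\big(\dt\|d_t\theta^k\|_\omega^2+Y_k^2\big)\ls(\tau+\dt)^2 .
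\end{equation}
The claims follow from \eqref{rb}, from $\|e\|_0\ls\tau$, and from $\|\theta^k\|_0\le m(\theta^k)\ls Y_k$.
\end{proof}

\begin{corollary}\label{cor}
Suppose in addition that $h_T\gtrsim\eps$ for all $T\in\Th$. Then $\max_k\|u_h^k-u^k\|_0\ls\tau+\dt$. If also $\tau\ls\eps^2$, then $\dt\sum_{k\ge1}\|u_h^k-u^k\|_1^2\ls\eps^2+\dt^2$.
\end{corollary}
\begin{proof}
If $T$ meets $\Ga$, it contains a homothetic copy of itself, with fixed ratio, that lies in $\N_{\eps/2}$. There $\min\{\rho,\omega\}\gtrsim\eps^{-1}$. Since $\Ga\cap T$ has area $\ls\eps^2$, equivalence of norms gives $\|g\|^2_{L^2(\Ga\cap T)}\ls\int_T\min\{\rho,\omega\}g^2$ for affine $g$. Apply this to $u_h^k-W^k$ and its gradient, and use Theorem~\ref{thm:vel} and \eqref{key}.
\end{proof}

\subsection{Pressure a-priori estimates}
\begin{theorem}[Pressure error estimate]\label{thm:pres}
Let Assumptions \ref{A1}--\ref{A3} hold, with the balanced time step $\dt\sim\tau$. Then
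\[
\dt\sum_{k\ge1}\min_{c\in\R}\|q_h^k-q^k-c\|_0^2\ls\tau .
\]
\end{theorem}
\begin{proof}
By \eqref{theta}, $Y_k^2\ls\tau$ for every $k$. Hence $\|u_h^{k-1}\|_{4,\omega}\ls1$ by Lemma~\ref{lem:key}. Solving \eqref{erreq} for $b(v,\sigma^k)$ and using Lemma~\ref{lem:key} and \eqref{basic}, we find
\[
|b(v,\sigma^k)|\ls\big(\|d_t\theta^k\|_\omega+\tau^{-1/2}(\tau+Y_k+Y_{k-1})\big)\|v\|_{1,*}.
\]
Also $\tau^{1/2}\|\nabla\sigma^k\|_*\le Y_k$. Lemma~\ref{lem:infsup} and \eqref{theta} give the claimed bound for $\sigma^k$. For $\Pi^k-q^k$ it follows from Lemma~\ref{lem:infsup} and Theorem~\ref{thm:stokes}.
\end{proof}

\subsection{A-priori estimates on evolving surfaces}
Now let $\Ga(t)$ be a given smooth family of closed surfaces with normal velocity $V$, for $t$ in a neighbourhood of $[0,T]$. Let $(u,p)$ be a smooth solution of
\begin{equation}\label{ENS}
P\big(\partial^\bullet u-\dv_\Ga E(u)\big)+\nabla_\Ga p=PF,\qquad \dv_\Ga u=0,\qquad u\cdot n=V,
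\end{equation}
where $\partial^\bullet$ is the material derivative along $u$; see \cite{JOR,ORS}. All the preceding lemmas hold uniformly in $t$.

\begin{assumption}\label{A4}
Assumption~\ref{A1} holds with $\psi\in C^2$ supported in $[-3/4,3/4]$. The background mesh is fixed, $\tau=\eps^2$ and $\dt\le C_0\eps^2$. At step $k$ the active elements satisfy Assumption~\ref{A2}(i) for $\Ga(t_k)$, and $\omega=\rho^k$. The initial value $u_h^0$ is the interpolant of any smooth extension of $u_0$.
\end{assumption}
For small $\eps$, the band $\Omega_h^k$ of step $k$ contains the support of $\rho(t)$ whenever $|t-t_k|\le\dt$. All terms below are therefore well defined. Spaces, forms and norms refer to step $k$ unless indicated otherwise. Put
\[
\dot\rho^k=\frac{\rho^{k+1/2}-\rho^{k-1/2}}{\dt},\qquad \tilde c(w;u,v)=\tfrac12\big[((\nabla u)w,v)_{\rho^k}-((\nabla v)w,u)_{\rho^k}\big].
\]
We treat the time derivative in the way that is standard for variable density flow \cite{GQ}.

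\smallskip\noindent\textbf{(E):} Find $(u_h^k,p_h^k)\in V_h\times(S_h/\R)$ such that, for all $(v,\chi)\in V_h\times S_h$,
\begin{equation}\label{Ev}\tag{E}
\begin{cases}
(d_tu_h^k,v)_{\rho^{k-1/2}}+\frac12\int\dot\rho^ku_h^k\cdot v+a(u_h^k,v)+\tilde c(u_h^{k-1};u_h^k,v)+b(v,p_h^k)=(I_hF^k,v)_{\rho^k},\\[2pt]
b(u_h^k,\chi)-s(p_h^k,\chi)=\int\dot\rho^k\chi .
\end{cases}
\end{equation}

\begin{theorem}[Evolving surfaces]\label{thm:mov}
Under Assumption~\ref{A4}, problem \eqref{Ev} is uniquely solvable, and with $U=\E u$,
\[
\max_k\|u_h^k-U^k\|_{\rho^{k+1/2}}+\Big(\dt\sum_{k\ge1}\|u_h^k-U^k\|^2_{1,\rho^k}\Big)^{1/2}\ls\eps .
\]
\end{theorem}
\begin{proof}
\emph{Solvability.} We have $\int\rho=|\Ga(t)|+\eps^2\int s^2\psi\,ds\int_{\Ga(t)}K\,d\sigma$. This is constant in time, by $\dv_\Ga u=0$ and the Gauss--Bonnet theorem. So $\int\dot\rho^k=0$, and the second equation is compatible with constant $\chi$. The unknown $u_h^k$ enters the first two terms of \eqref{Ev} with the weight $(\rho^{k-1/2}+\rho^{k+1/2})/(2\dt)\ge0$. The system is therefore positive definite.

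\emph{Mass balance.} Since $\partial_td=-V^e=-U\cdot n$, we have $\partial_t\rho=-U\cdot\nabla\rho$. Thus
\[
\textstyle\int\partial_t\rho\,\chi=(U,\nabla\chi)_\rho+(\dv U,\chi)_\rho .
\]
The last term is zero for constant $\chi$, and $\dv U$ vanishes on $\Ga(t)$. By \eqref{moment} and \eqref{poinc} it is $O(\eps^2\|\nabla\chi\|_\rho)$. We now average over $(t_{k-1/2},t_{k+1/2})$. The midpoint rule for $\rho U$ has pointwise error $O(\dt^2\eps^{-3})=O(\eps)$. With $W=I_hU$, we obtain for $j\in\{k-1,k\}$ and $\chi\in H^1(\Omega_h^k)$
\begin{equation}\label{mass}
\big|\textstyle\int\dot\rho^k\chi-(W^j,\nabla\chi)_{\rho^k}\big|\ls\eps^2\|\nabla\chi\|_* .
\end{equation}

\emph{Consistency.} By Lemma~\ref{lem:ext} and \eqref{ENS}, there is a smooth $\lambda$ such that, with $Q=p^e+d\lambda^e$, the field $\partial_tU+(\nabla U)U-\dv DU+\nabla Q-F$ vanishes on $\Ga(t)$. Hence it is $O(\eps)$ on the band. Insert $(W^k,I_hQ^k)$ into \eqref{Ev}. By \eqref{mass}, the residual of the second equation is $O(\eps^2\|\nabla\chi\|_*)$. In the first equation,
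\begin{multline*}
\tfrac12\textstyle\int\dot\rho^kW^k\cdot v+\tilde c(W^{k-1};W^k,v)\\
=((\nabla W^k)W^{k-1},v)_{\rho^k}+\tfrac12\big[\int\dot\rho^kW^k\cdot v-(W^{k-1},\nabla(W^k\cdot v))_{\rho^k}\big],
\end{multline*}
and the bracket is $O(\eps^2\|v\|_{1,*})$ by \eqref{mass}. Moreover, $|\rho^{k\pm1/2}-\rho^k|\ls\dt\,\eps^{-2}\ls1$. Using interpolation, and \eqref{ibp} with $S=DU$, we find that the residual of the first equation is
\[
O\big(\eps(\|v\|_*+\|Dv\|_{\rho^k}+\eps\|\nabla v\|_*)\big).
\]

\emph{Error estimate.} Set $\theta^k=u_h^k-W^k$, $\sigma^k=p_h^k-I_hQ^k$ and $X_k=\|\theta^k\|_{\rho^{k+1/2}}$. For $k\ge1$ define $Y_k$ as in the proof of Theorem~\ref{thm:vel}, and let $Y_0=\|\theta^0\|_*$, taken on $\Omega_h^0$. Then $X_0+Y_0\ls\eps$. The second equation gives $\tn{\theta^k}\ls Y_k+\eps$, so Lemma~\ref{lem:key} gives
\begin{equation}\label{movkorn}
\|\theta^k\|_{1,\rho^k}\ls Y_k+\eps .
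\end{equation}
Test the error equations with $(\theta^k,\sigma^k)$. The residuals contribute $O(\eps Y_k)$. By skew-symmetry the inertia terms reduce to $\tilde c(\theta^{k-1};W^k,\theta^k)$, which is $\ls\|\theta^{k-1}\|_{\rho^k}(Y_k+\eps)$. Thus
\[
\tfrac12d_tX_k^2+Y_k^2\le\|\theta^k\|_{\rho^k}^2+C\eps Y_k+C\|\theta^{k-1}\|_{\rho^k}(Y_k+\eps).
\]
For $j\in\{k-1,k\}$, the bound $|\rho^{j+1/2}-\rho^k|\ls1$ and Lemma~\ref{lem:band} on $\Omega_h^j$ give $\|\theta^j\|^2_{\rho^k}\le X_j^2+C\eps Y_j^2$. Hence
\[
d_tX_k^2+Y_k^2\le C\big(X_k^2+X_{k-1}^2+\eps^2\big)+C\eps\big(Y_k^2+Y_{k-1}^2\big).
\]
For small $\eps$, the last term is absorbed after summation. Gronwall's lemma yields $\max_kX_k^2+\dt\sum_kY_k^2\ls\eps^2$. The theorem follows from \eqref{movkorn} and interpolation.
\end{proof}

\end{document}
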